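\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Eq}[1]{(\ref{eq:#1})}
\newcommand{\Th}[1]{Thm.~\ref{thm:#1}}
\newcommand{\Lem}[1]{Lem.~\ref{lem:#1}}
\newcommand{\Sec}[1]{\S\ref{sec:#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\avc}{\langle\cos\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Unbounded Drift and Accelerator Modes in\\ Nearly-Integrable Volume-Preserving Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
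Guillery and Meiss found that a volume-preserving, nonsymplectic perturbation of size $\eps$ can push the actions of an integrable map along a resonance at a speed of order $\eps$. Their averaging theory follows this motion for $\cO(\eps^{-1/2})$ iterates, during which the actions change by $\cO(\eps^{1/2})$. We prove that in their four-dimensional generalized Froeschl\'e map the drift can continue forever. For any nonzero amplitudes of the three forcing terms, and any phase shift other than the two symplectic ones, there is a constant $C$ such that the map has an accelerator mode of every period between $C/\eps$ and $1/(C\eps^2)$. Thus for every small $\eps$ there are orbits whose actions grow linearly for all time at a speed of order $\eps$, and this order is optimal. These orbits get past the strong rank-two resonances by switching between resonance channels. We also give a criterion for unbounded drift in resonances of any rank, in any dimension.
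\end{abstract}

\section{INTRODUCTION}\label{sec:Intro}

It has been known since Arnold's example \cite{Arn64} that the actions of a nearly-integrable Hamiltonian system can travel a fixed distance, no matter how small the perturbation. For steep, analytic systems, Nekhoroshev proved that such a trip takes an exponentially long time \cite{Nek77}. The same is true for analytic, exact symplectic maps with positive-definite twist \cite{Guz04}. Guillery and Meiss discovered that transport can be much faster when the map preserves only volume \cite{GM17}. We will show that the fast drift they observed can persist for all time.

We consider the volume-preserving maps of $\bT^d\times\bR^d$ given by
\begin{equation}\label{eq:Map}
 x' = x+\Omega(y'),\qquad y' = y+\eps F(x),
\end{equation}
and denote their orbits by $(x^{(t)},y^{(t)})$. The model studied in \cite{GM17}, the generalized Froeschl\'e map, has $d=2$ and
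\begin{equation}\label{eq:Force}
 \Omega(y)=y,\qquad
 F(x)=-\frac1{2\pi}\begin{pmatrix} a\sin(2\pi x_1)+c\sin(2\pi(x_1+x_2))\\
 b\sin(2\pi x_2)+c\sin(2\pi(x_1+x_2+\vphi))\end{pmatrix}.
\end{equation}
This force has zero mean. The map is symplectic when $\vphi=0$, and is symplectic for a different two-form when $\vphi=\tfrac12$.

For other phases, part of the coupling force points along the resonance $y_1+y_2=0$. Guillery and Meiss computed the resulting drift by averaging near a point of the resonance at which the remaining frequency is Diophantine. That approximation is justified for $\cO(\eps^{-1/2})$ iterates, and so for displacements $\cO(\eps^{1/2})$; their evidence for larger displacements is numerical. To go farther an orbit must cross a dense set of rank-two resonances. The most serious obstacles are the points $y\in\bZ^2$, where all three terms in \Eq{Force} are resonant and the rescaled dynamics has no small parameter. Transitions at rank-two crossings were observed in \cite{GM17} and left for future study.

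Our main result, \Th{Main}, is that whenever $abc\sin(2\pi\vphi)\ne0$ and $\eps$ is small, there are orbits that follow the entire line $y_1+y_2=0$ at a speed of order $\eps$. No relation among $a$, $b$ and $c$ is needed. These orbits are \emph{accelerator modes}: they are periodic when the actions are taken modulo one.

Accelerator modes were studied by Chirikov for the standard map \cite{Chi79}, and more recently for three-dimensional volume-preserving maps \cite{MMSV18} and four-dimensional symplectic maps \cite{BM18}. Those studies concern strong forcing. Linear growth of the actions for symplectic twist maps is investigated in \cite{Du26}, but such growth must be exponentially slow whenever Nekhoroshev's theorem applies. Drift at speed $\eps$ is known for Hamiltonians with indefinite twist \cite{Nek77,BK14,YL26}. It relies on a null direction of the twist, which \Eq{Force} does not have. The closest mechanism to ours is capture into resonance, developed by Neishtadt \cite{Nei05} and extended to volume-preserving flows in \cite{VNM06}; see \cite{Dol12} for the cumulative effect of many resonance crossings. From this theory we take the description of a crossing as a pendulum with a torque. We select the captured orbits by a topological argument in the spirit of Wa\.zewski \cite{Waz47}.

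The idea is to travel just outside the separatrix of the $(1,1)$ resonance, at a distance that is a large multiple of $\sqrt\eps$. There the drift still has order $\eps$, and the neighborhood of an integer point is accessible to the second-order averaging of \Sec{Averaging}. In \Sec{Channel} we follow an orbit from one integer point to the next. Near such a point the orbit must cross four other resonances, any of which can capture it. We show in \Sec{Junction} that capture can be used for steering: the $(0,1)$ channel carries the orbit toward the line $y_1+y_2=0$, and the $(1,0)$ channel carries it back out. The depth of this detour supplies the parameter that is needed in \Sec{Closing} to close the orbit. Finally, in \Sec{Dominant} we treat general maps \Eq{Map} for which one resonance dominates the force.

\section{ACCELERATOR MODES}\label{sec:Modes}

The map \Eq{Map} with \Eq{Force} commutes with integer translations of $y$. A finite orbit segment that returns to its initial angle with its action shifted by an integer vector therefore repeats forever.

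\begin{teo}\label{thm:Main}
Suppose that $abc\sin(2\pi\vphi)\neq0$, and let $k=\sgn(\sin 2\pi\vphi)\,(-1,1)$. There is a constant $C$ such that for every $\eps>0$ and every integer $T$ with
\[
 \frac{C}{\eps}\le T\le\frac1{C\eps^2},
\]
the map \Eq{Map} with \Eq{Force} has an orbit that satisfies, for all $t\in\bZ$,
\begin{equation}\label{eq:Mode}
 (x^{(t+T)},y^{(t+T)})=(x^{(t)},y^{(t)}+k),\qquad
 \Big\|y^{(t)}-\frac tT\,k\Big\|\le C\eps\sqrt T .
\end{equation}
\end{teo}

For each small $\eps$ we can take $T=\lceil C/\eps\rceil$. The actions then move with a velocity of order $\eps$, up to an error that is $\cO(\sqrt\eps)$ for all time. This order of speed cannot be improved, since $\|y'-y\|\le\eps\max\|F\|$. The conclusion is false when $\vphi=0$ or $c=0$, by Nekhoroshev's theorem.

The proof occupies the rest of this section and \S\S\ref{sec:Averaging}--\ref{sec:Closing}. Multiply $x$ and $y$ by $2\pi$, lift $x$ to $\bR^2$, and set $\phi=2\pi\vphi$ and $\xi=x_1+x_2$. Writing $\Delta^2x^{(t)}=x^{(t+1)}-2x^{(t)}+x^{(t-1)}$, the map becomes
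\begin{equation}\label{eq:Newton}
 \Delta^2x=\eps F(x),\qquad
 F(x)=-\begin{pmatrix}a\sin x_1+c\sin\xi\\ b\sin x_2+c\sin(\xi+\phi)\end{pmatrix}.
\end{equation}
The reflection $x\to-x$ changes the sign of $\phi$, and a positive factor can be moved from $F$ into $\eps$. We may thus assume that
\[
 c^2\sin\phi=2 .
\]
In place of $y$ we use the centered velocity
\[
 v^{(t)}=\tfrac12(x^{(t+1)}-x^{(t-1)})=y^{(t)}+\tfrac\eps2F(x^{(t)}).
\]

It is enough to consider an arbitrary sequence of pairs $(\eps,T)$ with $\eps T\to\infty$ and $\eps^2T\to0$, and to find the orbit, with error $\cO(\eps\sqrt T)$, for all late terms. Indeed, if the theorem were false there would be such a sequence of counterexamples. Define an acceleration $g$, a velocity scale $h$ and a coupling strength $\mu$ by
\begin{equation}\label{eq:Scales}
 g=\frac{2\pi}T,\quad h=\frac{\eps}{\sqrt g},\quad \mu=\frac g\eps,
 \qquad\text{so that}\qquad \eps=\mu h^2,\quad g=\mu^2h^2 .
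\end{equation}
Both $\mu$ and $h$ tend to zero, with no restriction on their relative size. The symbols $o$ and $\cO$ refer to this sequence and are uniform over the orbits under discussion, and all assertions are meant for late terms. To prove a uniform assertion, it suffices to choose one orbit for each term and verify it along a subsequence.

\section{RESONANT NORMAL FORMS}\label{sec:Averaging}

\subsection{Resonances}

We use the angles $\xi=x_1+x_2$ and $\theta=x_2$, and their scaled frequencies
\[
 s=\frac{v_1+v_2}h,\qquad \omega=\frac{v_2}h .
\]
For scalar variables, time will be written as a subscript. Four resonant angles will be important:
\[
 \psi_j=\theta-j\xi,\qquad j=-1,0,1,2 .
\]
These are $x_1+2x_2$, $x_2$, $-x_1$ and $-2x_1-x_2$. In the half-plane $s>0$, the angle $\psi_j$ is resonant on the ray $\cR_j=\{\omega=js\}$.

We work in two kinds of regions, each with a scale $\rho$ for the small denominators. In the \emph{junction}, $(s,\omega)$ lies in a fixed compact subset of $\{s>0\}$, and $\rho=h$. The \emph{channel} is defined, for a small fixed $\eta>0$, by
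\begin{equation}\label{eq:Channel}
 |s-1|\le\frac\eta8,\qquad 2+\frac\eta2\le\omega\le W\equiv\frac{2\pi}h-1-\frac\eta2 ,
\end{equation}
and there $\rho=\dist(v_2,2\pi\bZ)$. In both cases $h\le\rho\le\pi$ and $\dist(v,2\pi\bZ^2)=\cO(\rho)$.

A Fourier mode $m$ is \emph{nonresonant} on a region if $|\sin(m\cdot v/2)|\ge c_0\rho$ there, for a fixed $c_0>0$. All four $\psi_j$ are nonresonant in the channel. A trigonometric polynomial $w(x,v)$ in $x$, of bounded degree, has \emph{order} $n$ if the $i$th derivatives of its coefficients are $\cO(\rho^{-n-i})$ for each $i\ge0$.

\subsection{Averaging to Second Order}

If $(x,v)$ is the point of an orbit at time $t$, then
\[
 x^{(t\pm1)}=x\pm v+\tfrac\eps2F(x),\qquad
 v^{(t\pm1)}=v\pm\tfrac\eps2\big(F(x)+F(x\pm v)\big)+\cO(\eps^2).
\]
For $w$ of order $n$, Taylor's theorem gives, along the orbit,
\begin{equation}\label{eq:Taylor}
 \Delta^2w=L_0w+\eps L_1w+\cO(\eps^2\rho^{-n-2}),
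\end{equation}
where
\begin{align*}
 L_0w&=w(x+v,v)-2w(x,v)+w(x-v,v),\\
 L_1w&=\tfrac12\sum_\pm\Big[\partial_xw(x\pm v,v)F(x)\pm\partial_vw(x\pm v,v)\big(F(x)+F(x\pm v)\big)\Big].
\end{align*}
Here $\partial_v$ acts only on the second argument. The function $L_1w$ again has order $n$: the two terms containing $\partial_vw$ cancel when the shift $v$ lies in $2\pi\bZ^2$, so their sum gains a factor $\cO(\rho)$. The operator $L_0$ multiplies the mode $m$ by $-4\sin^2(m\cdot v/2)$, so inverting it on nonresonant modes raises the order by two.

\begin{lem}\label{lem:Normal}
Divide the terms of the force into $F=F^r+F^n$, where the modes of $F^n$ are nonresonant, and set
\[
 u=L_0^{-1}F^n,\qquad B=DF^r\,u-L_1u .
\]
Suppose that $B=B^r+B^n$, where $B^n$ has order two and each of its coefficients is supported where the corresponding mode is nonresonant. Then, while an orbit stays in the region, the variable $X=x-\eps u-\eps^2L_0^{-1}B^n$ satisfies
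\begin{gather}
 X^{(t)}=x^{(t)}+\cO(\mu),\qquad X^{(t+1)}-X^{(t)}=v^{(t)}+\cO(\mu h),\label{eq:Close}\\
 \Delta^2X=\eps F^r(X)+\eps^2B^r(x,v)+\cO(\eps^3\rho^{-4}).\label{eq:Normal}
\end{gather}
\end{lem}

\begin{proof}
The functions $u$ and $L_0^{-1}B^n$ have orders two and four, and $\eps\rho^{-2}\le\mu$. Thus $X-x=\cO(\eps\rho^{-2})$, and its change in one step is $\cO(\eps/\rho)$. This gives \Eq{Close}. By \Eq{Taylor},
\[
 \Delta^2X=\eps F^r(x)-\eps^2(L_1u+B^n)+\cO(\eps^3\rho^{-4}).
\]
Substituting $F^r(x)=F^r(X)+\eps DF^r(x)u+\cO(\eps^2\rho^{-4})$ gives \Eq{Normal}.
\end{proof}

To compute $B$, denote the Fourier coefficients of the force by $\tilde F_m$. Then $\tilde u_m=-\tilde F_m/(4\sin^2(\alpha/2))$, where $\alpha=m\cdot v$. The mode $m$ of $u$ and the mode $l$ of $F$ contribute to $L_1u$ a term in the mode $m+l$ that is proportional to $m\cdot\tilde F_l$. In particular the $a$ and $b$ terms do not interact, and the only angles that can occur in $B$ are $2\xi$, $2\psi_0$, $2\psi_1$ and the four $\psi_j$.

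When $(m+l)\cdot v=0$, the coefficient of this contribution is
\[
 i(m\cdot\tilde F_l)\Big(\tilde u_m\cos\alpha+\frac{d\tilde u_m}{d\alpha}\sin\alpha\Big)=-i(m\cdot\tilde F_l)\,\tilde u_m .
\]
Thus an exactly resonant term of $-L_1u$ equals the corresponding term of $-DF\,F$ divided by $4\sin^2(\alpha/2)$. Omitting the harmonics $2\xi$, $2\psi_0$ and $2\psi_1$, direct multiplication gives
\begin{equation}\label{eq:DFF}
 -DF\,F=\begin{pmatrix}
 -1-\frac{bc}2\sin\psi_{-1}-\frac{bc}2\sin\psi_1+ac\sin\psi_2\\[3pt]
 1-bc\sin(\psi_{-1}+\phi)+\frac{ac}2\sin(\psi_0+\phi)+\frac{ac}2\sin(\psi_2-\phi)
 \end{pmatrix}+\cdots .
\end{equation}
The constant $(-1,1)$ comes entirely from the interaction of the $c$ term with itself. Every other displayed term has one factor of $c$. For each of these terms, therefore, $|\alpha|=hs$ at resonance in the junction.

\section{DRIFT IN THE RANK-ONE CHANNEL}\label{sec:Channel}

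In the channel we let $F^r$ be the $c$ term of the force. Then $B$ has no constant term and no harmonic $2\xi$. Its only resonances are those of $2\psi_0$ and $2\psi_1$, near $v_2=\pi$. Fix a small $\beta>0$, and let $B^r$ be $B$ multiplied by a smooth cutoff that is one for $|v_2-\pi|\le\beta/2$ and zero for $|v_2-\pi|\ge\beta$. For $q=X_1+X_2+\phi/2$ and $\ell=(X_2-X_1)/2$, \Lem{Normal} gives
\begin{equation}\label{eq:Pendulum}
 \Delta^2q_t=\lambda\sin q_t+\cO(E_t),\qquad \Delta^2\ell_t=\lambda'\cos q_t+\cO(E_t).
\end{equation}
Here $\lambda=-2\eps c\cos(\phi/2)$ and $\lambda'=-\eps c\sin(\phi/2)$, so that $\lambda\lambda'=2\eps^2$, and
\[
 E_t=C_\beta\,\eps^3\rho_t^{-4}+\eps^2\,\mathbf 1_{\{|h\omega_t-\pi|\le\beta\}}=o(g).
\]
Only the constants denoted by $C_\beta$ depend on $\beta$.

A rotating pendulum with energy $H$ has speed $V(q,H)=\sqrt{2(H-\lambda\cos q)}$. Define
\[
 \nu(H)=2\pi\Big(\int_0^{2\pi}\frac{dq}V\Big)^{-1},\qquad
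 \avc=\frac\nu{2\pi}\int_0^{2\pi}\frac{\cos q}{V}\,dq,\qquad
 \Gamma(H)=\lambda'\avc .
\]
The last quantity is the drift rate of \cite{GM17}, evaluated on a pendulum orbit. For $H$ comparable to $h^2$, convergent expansions in $\lambda/H=\cO(\mu)$ give
\begin{equation}\label{eq:Rates}
 \nu=\sqrt{2H}\,(1+\cO(\mu)),\qquad \avc=\frac\lambda{4H}(1+\cO(\mu)),\qquad \Gamma=\frac{\eps^2}{2H}(1+\cO(\mu)),
\end{equation}
and these formulas can be differentiated in $H$. The next lemma shows that a single value of $H$ describes the whole channel, with enough accuracy to keep track of the angle $\xi$.

\begin{lem}\label{lem:Channel}
Suppose that at some time $N$ we have $|s_N-1|\le\eta/16$ and $2+\frac34\eta\le\omega_N\le3$. Then $\omega_t$ eventually exceeds $W$. There is an $\bar H=\frac12h^2(s_N^2+o(1))$ such that, up to the first time that this happens, $s_t=s_N+o(1)$ and
\begin{equation}\label{eq:Transit}
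\begin{aligned}
 h\omega_t&=h\omega_N+\Gamma(\bar H)(t-N)+o(h),\\
 \xi_t&=\xi_N+\nu(\bar H)(t-N)+o(\mu^{-2}).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
We work up to the first exit from \Eq{Channel}. Let $H_t$ be the discrete energy \Eq{Energy} of App.~A. By \Eq{Close} and \Eq{EnergyChange},
\begin{equation}\label{eq:Ht}
 H_t=\tfrac12h^2(s_t^2+o(1)),\qquad H_t-H_{t-1}=\cO(hE_t).
\end{equation}
Introduce the $2\pi$-periodic functions
\[
 U(q,H)=\int_0^q\frac{\cos q'-\avc}{V(q',H)}\,dq'=\cO(h^{-1}),\qquad
 A(q,H)=\int_0^q\Big(\frac{\nu}{V(q',H)}-1\Big)dq'=\cO(\mu).
\]
Differentiation in $H$ multiplies these bounds by $h^{-2}$.

Consider one step, with length $p=q_{t+1}-q_t$ and midpoint $\bar q$, and hold $H=H_t$ fixed. From \Eq{Energy},
\[
 H=2\sin^2(p/2)+\lambda\cos\bar q+\cO(\eps h^2).
\]
Hence $2\sin(p/2)=V(\bar q,H)(1+\cO(\eps))$ and $\cos(p/2)=\sqrt{1-H/2}+\cO(\eps)$. The integrand of $U$ is $(2H)^{-1/2}$ times the sum of $\cos q'$ and a function that is $\cO(\mu)$ in $C^2$. Integrate the cosine exactly and the remainder by the midpoint rule. Since $\mu h^2=\eps$, the increment of $U$ over the step is
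\[
 [U]=\frac{2\sin(p/2)}{V(\bar q,H)}\big(\cos\bar q-\avc\big)+\cO(\eps)=\cos\bar q-\avc+\cO(\eps).
\]
Multiplying by $\cos(p/2)$, and applying the midpoint rule to $A$ as well, we find
\[
 \tfrac12(\cos q_t+\cos q_{t+1})=\avc+\sqrt{1-H/2}\;[U]+\cO(\eps),\qquad
 p=\nu-[A]+\cO(h^3).
\]
When these identities are summed, the bracketed terms telescope apart from the changes in $H_t$, which are bounded by \Eq{Ht}. Moreover
\[
 h\omega_t=\ell_{t+1}-\ell_t+\tfrac12\arccos(1-H_t)+\cO(\mu h).
\]
Using \Eq{Pendulum}, we obtain for any $t_1<t_2$
\begin{equation}\label{eq:Sums}
\begin{aligned}
 h(\omega_{t_2}-\omega_{t_1})&=\sum_{t_1\le t<t_2}\big[\Gamma(H_t)+\cO(E_t+gh^2)\big]+\cO(\mu h),\\
 \xi_{t_2}-\xi_{t_1}&=\sum_{t_1\le t<t_2}\big[\nu(H_t)+\cO(E_t/h+h^3)\big]+\cO(\mu).
\end{aligned}
\end{equation}

By \Eq{Rates}, the first of these is at least $\frac12g(t_2-t_1)-o(h)$. The orbit therefore cannot leave through the lower bound on $\omega$, and it spends $\cO(h/g)$ steps in each unit interval of $\omega$. It follows that, for $\rho\ge h/2$,
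\begin{equation}\label{eq:ErrorSum}
 \sum_{t:\,\rho_t\ge\rho}E_t\le C_\beta\,\mu h^4\rho^{-3}+\cO(\beta h^2).
\end{equation}
In particular $\sum E_t=o(h)$. Thus $H_t$ changes by $o(h^2)$ and $s_t$ by $o(1)$, so the exit occurs through $\omega=W$, after $\cO(1/g)$ steps.

Let $\bar H$ be the value of $H_t$ when $v_2$ first exceeds $\pi$. Between that time and any other time $t$ we have $\rho\ge\rho_t/2$, so \Eq{Ht} and \Eq{ErrorSum} imply
\[
 h^{-2}|H_t-\bar H|\le C_\beta\,\mu(h/\rho_t)^3+\cO(\beta h),\qquad
 \sum_th^{-2}|H_t-\bar H|\le\big(C_\beta\mu+\cO(\beta)\big)\frac hg .
\]
Now $\Gamma'=\cO(g/h^2)$, $\nu'=\cO(1/h)$ and $h^2/g=\mu^{-2}$. Replacing $H_t$ by $\bar H$ in \Eq{Sums} thus gives \Eq{Transit}, with errors that are $\cO(\beta)+o(1)$ times $h$ and $\mu^{-2}$, respectively. Finally, let $\beta$ tend to zero sufficiently slowly along the sequence.
\end{proof}

\section{DRIFT NEAR A RANK-TWO RESONANCE}\label{sec:Junction}

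In the junction we use the slow time and scaled angles
\[
 \tau=\frac{gt}h=\mu^2ht,\qquad \Xi=\mu^2\xi,\qquad\Theta=\mu^2\theta,\qquad\Psi_j=\Theta-j\Xi .
\]
We apply \Lem{Normal} locally. Take $F^r$ to be the $b$ term near $\cR_0$, the $a$ term near $\cR_1$, and zero elsewhere. Let $B^r$ consist of the constant term of $B$ and, near $\cR_j$, its harmonic $\psi_j$. The harmonic $2\psi_j$ is absent near $\cR_j$: for $j=0,1$ this is because $u$ does not contain $\psi_j$. Since $\eps^2/(4\sin^2(hs/2))=gs^{-2}(1+o(1))$ and $\eps^3h^{-4}=\mu g$, we obtain near $\cR_j$
\begin{equation}\label{eq:Local}
 \Delta^2X=\eps F^r(X)+\frac g{s^2}\big(G_j(X)+\cE\big),\qquad \cE=\cO(|\omega-js|)+o(1),
\end{equation}
where $G_j$ consists of the constant and the $\psi_j$ terms of \Eq{DFF}. Away from the rays,
\begin{equation}\label{eq:Bulk}
 \Delta^2X=\frac g{s^2}\big((-1,1)+o(1)\big).
\end{equation}
For $j=1$, \Eq{Local} agrees with the third-order averaged map of \cite{GM17}.

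\subsection{Limit Curves}

\begin{lem}\label{lem:Limit}
Consider orbits that stay in the junction for a bounded interval of $\tau$, with bounded initial values of $\Xi$ and $\Theta$. Along a subsequence, $(\Xi,\Theta,s,\omega)$ converges uniformly to a Lipschitz curve with $\dot\Xi=s$ and $\dot\Theta=\omega$. Almost everywhere, this curve satisfies
\begin{equation}\label{eq:Limit}
\begin{cases}
 \dot s=0,\quad\dot\omega=s^{-2}&\text{off the rays},\\
 \dot s=-s^{-2}&\text{on }\cR_0,\\
 \dot s=s^{-2}&\text{on }\cR_1,\\
 |\dot s|\le C_0s^{-2}&\text{on }\cR_{-1}\text{ and }\cR_2,
\end{cases}
\end{equation}
where $C_0$ depends only on $F$. The set of times spent on any one ray is a closed interval, possibly empty or a point.
\end{lem}

\begin{proof}
By \Eq{Close}, the changes in $v/h$ are given, up to $o(1)$, by summing \Eq{Local} or \Eq{Bulk} and dividing by $h$. Where $F^r=0$, this shows that $v/h$ is Lipschitz in $\tau$ up to $o(1)$. Near $\cR_0$ the same is true of $v_1/h$, and near $\cR_1$ of $v_2/h$, since these components of $F^r$ vanish. The complementary coordinate $\omega-js$ is governed by \Eq{Bulk} outside any fixed neighborhood of zero, with a Lipschitz constant that is independent of the neighborhood. It too is therefore Lipschitz up to $o(1)$, and the Arzel\`a--Ascoli argument applies.

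The first line of \Eq{Limit} is the limit of \Eq{Bulk}. The next two follow because the first component of $G_0$ is $-1$ and the second component of $G_1$ is $1$. The last follows because $G_j$ is bounded. Finally, $\omega-js$ increases whenever it is small and nonzero, so a curve cannot return to a ray that it has left.
\end{proof}

\subsection{Capture and Release}

Equations \Eq{Limit} do not determine how long an orbit stays on a ray. This depends on the value of $\psi_j$ at its turning point.

Let $q=\psi_j(X)-\alpha_j$, where the constant $\alpha_j$ is chosen as follows. For $j=0,1$, choose $\alpha_j\in\{0,\pi\}$ so that \Eq{Local} becomes
\begin{equation}\label{eq:Strong}
 \Delta^2q=\eps A_j\sin q+\frac g{s^2}\big(1+A_j'\sin(q+\alpha_j')+\cE\big),
\end{equation}
with $A_0=|b|$, $A_1=|a|$ and constants $A_j'$, $\alpha_j'$. Since $ab\neq0$ the first term dominates, and we set $\Lambda_0=\Lambda_1=\infty$. For $j=-1,2$, define $\Lambda_j>0$ and $\alpha_j$ by
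\[
 \Lambda_{-1}e^{-i\alpha_{-1}}=-\tfrac{bc}2(1+4e^{i\phi}),\qquad
 \Lambda_2e^{-i\alpha_2}=-\tfrac{ac}2(4+e^{-i\phi}).
\]
Then \Eq{DFF} and \Eq{Local} give
\begin{equation}\label{eq:Weak}
 \Delta^2q=\frac g{s^2}\big(1+\Lambda_j\sin q+\cE\big),\qquad
 \Delta^2(X_1+X_2)=\mp\frac g{s^2}\big(\im(\zeta\Lambda_je^{iq})+\cE\big),
\end{equation}
with the upper sign for $j=2$, where
\[
 \zeta=\frac{1+2e^{i\phi}}{1+4e^{i\phi}}=\frac{9+6\cos\phi-2i\sin\phi}{17+8\cos\phi}.
\]
Note that $\re\zeta\ge\frac13$ and $\im\zeta<0$.

\begin{lem}\label{lem:Crossing}
Suppose that a sequence of orbits converges to a limit curve on $[0,\tau_e]$ that lies on $\cR_j$ precisely for $\tau\in[\tau_1,\tau_2]$, where $0<\tau_1<\tau_e$. Let $M$ be the minimum of $\psi_j(x^{(t)})-\alpha_j$ for $\tau\in[0,\tau_e]$.
\begin{enumerate}
\item[(i)] If $\Lambda_j>1$ and $\tau_2<\tau_e$, then $M\notin-\frac\pi2+2\pi\bZ$.
\item[(ii)] If $M\in\mu^{2/3}+2\pi\bZ$, then $\tau_1=\tau_2$.
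\item[(iii)] Suppose that $j\in\{-1,2\}$, and that either $\Lambda_j\le1$ or $M\in[-\frac\pi2,\mu^{2/3}]+2\pi\bZ$. Then $\pm s^2\dot s\ge\frac13$ almost everywhere in $[\tau_1,\tau_2]$, with the upper sign for $j=2$.
\end{enumerate}
The same statements hold for an interval $[-\tau_e,0]$ that is traversed backward, with $\dot s$ still denoting $ds/d\tau$.
\end{lem}

\begin{proof}
On the limit curve $\dot\Psi_j=\omega-js$, so $\Psi_j$ attains its minimum exactly on $[\tau_1,\tau_2]$. Restrict the orbit to a small neighborhood of this interval in $[0,\tau_e]$, where $q$ is defined, and let $q$ attain its minimum at $t_*$. Then $q_{t_*}=M+\cO(\mu)$, and we may assume that the corresponding slow time converges to some $\tau_*\in[\tau_1,\tau_2]$. We may also subtract a multiple of $2\pi$ from $q$ and $M$.

In case (i) the minimum is interior, so $\Delta^2q_{t_*}\ge0$. But at this time $\cE=o(1)$, and if $q=-\frac\pi2+o(1)$ then \Eq{Strong} or \Eq{Weak} gives $\Delta^2q<0$.

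For the other cases we freeze the coefficients. In a small neighborhood of any point of $\cR_j$, combining the first harmonics puts the equation for $q$ in the form
\[
 \Delta^2q_t=\lambda\sin(q_t+\alpha)+e_t,\qquad c_0g\le e_t=\cO(g),
\]
with constants $0\le\lambda=\cO(\eps)$ and $\alpha=\cO(\mu)$. For $j=-1,2$ we have $\lambda=\cO(g)$ and $\alpha=0$. This equation is unchanged by time reversal. Suppose that the initial conditions of \Lem{Escape} in App.~A hold for $q+\alpha$ at some time, in either direction. Since $\mu^2gt^2=\tau^2$, that lemma shows that the limit of $\Psi_j$ grows at least quadratically for a short slow time in that direction. The limit curve is then off the ray.

In case (ii), $q_{t_*}+\alpha=\mu^{2/3}(1+o(1))$ and $\lambda\mu^{4/3}=o(g)$. Thus \Lem{Escape} applies at $t_*$. Used forward it rules out $\tau_*<\tau_2$, and used backward it rules out $\tau_*>\tau_1$.

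In case (iii), let $Z(\tau)$ be a weak-$*$ limit of $\Lambda_je^{iq}$ on $[\tau_1,\tau_2]$. Since $\omega-js=0$ there, \Eq{Weak} implies that $\im Z=-1$ and
\[
 \pm s^2\dot s=-\im(\zeta Z)=\re\zeta+|\im\zeta|\re Z .
\]
It remains to show that $\re Z\ge0$. If $\Lambda_j\le1$, then $|Z|\le1$ forces $Z=-i$. Otherwise, follow the orbit from $t_*$, in either direction, to the first time (if any) at which $q\ge0$. At that time $q=o(1)$. The next step does not decrease $q$, either because the time is $t_*$, or because $q$ has just increased and $\Delta^2q>0$. Since $\lambda=\cO(g)$, \Lem{Escape} applies. The limiting slow time of this event is therefore at least $\tau_2$ in the forward direction, and at most $\tau_1$ in the backward direction. So for $\tau$ in any compact subset of $(\tau_1,\tau_2)$ we have $-\frac\pi2-o(1)\le q\le o(1)$, and $\re Z\ge0$.
\end{proof}

\subsection{A Route Through the Junction}

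We now start orbits between $\cR_0$ and $\cR_1$, at the deepest point of their detour. Let $\eta>0$ be small and set $\delta=\eta^{7/2}$, so that $\eta^4\ll\delta\ll\eta^3$. The number $\eta$ depends only on $F$ and is fixed before the limit is taken. The constants in the errors $\cO(\eta^n)$ and $\cO(\delta)$ below are independent of $\eta$.

For $z$ in the cube $Q=[-1,1]^4$, define an orbit by the following conditions at $t=0$:
\begin{equation}\label{eq:Cube}
 \Psi_1=\eta^4z_1,\qquad\Psi_0=\eta^4z_2,\qquad s_0^3=\kappa\equiv\eta^3\Big(1+\frac{z_3}{10}\Big),\qquad
 \omega_0=s_0\big(\tfrac12+r\big),\quad r\equiv\frac{z_4}{10}.
\end{equation}
Let $N=\lfloor(\frac43+\eta)h/g\rfloor$, and denote values at $t=\pm N$ by the subscripts $\pm$.

\begin{lem}\label{lem:Route}
There is a constant $K$, independent of $\eta$, with the following property. Every path in $Q$ from the face $z_1=-1$ to the face $z_1=1$ contains an arc on which $|s_t|,|\omega_t|\le3$ for $0\le t\le N$, and
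\begin{equation}\label{eq:Out}
 |s_+-1|\le2\delta,\qquad
 \big|\omega_+-2-\eta+\kappa(\tfrac16-r)\big|\le K\delta,\qquad
 \big|\Xi_+-\omega_++\tfrac34\big|\le K\delta .
\end{equation}
Moreover, $s_+\le1-\delta/4$ at one end of the arc and $s_+\ge1+\delta/4$ at the other.

The same is true for paths from $z_2=-1$ to $z_2=1$, for the times $-N\le t\le0$, with $s_-$ in place of $s_+$ and with \Eq{Out} replaced by
\begin{equation}\label{eq:In}
 |s_--1|\le2\delta,\qquad
 \big|\omega_-+1+\eta-\kappa(\tfrac16+r)\big|\le K\delta,\qquad
 \big|\Xi_--\omega_-+\tfrac14\big|\le K\delta .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: sliding along $\cR_1$.} By \Eq{Limit}, a limit curve reaches $\cR_1$ at $\tau_1=\kappa(\frac12-r)<\frac23\eta^3$. At this time
\begin{equation}\label{eq:PhaseOne}
 \Psi_1=\eta^4z_1-\tfrac12s_0^4(\tfrac12-r)^2 ,
\end{equation}
which is less than $-\eta^4$ when $z_1=-1$ and greater than $\frac12\eta^4$ when $z_1=1$. The curve then slides outward, with $s^3=\kappa+3(\tau-\tau_1)$, until it is released.

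Stop each orbit when first $\omega\ge\frac32s$ or $s\ge2$, and let $\sigma(z)$ be the value of $s$ at that time. In the limit, $\sigma$ is the smaller of $2$ and the value of $s$ at release. Since this is determined by the limit curve, and orbits depend continuously on $z$, any jumps of the function $\sigma$ are uniformly $o(1)$.

The path contains a point with $\sigma=s_0+o(1)$. To see this, take $\tau_e=\eta^3$ in \Lem{Crossing}; no limit curve has reached $\cR_2$ by this time. The minimum $M$ is continuous in $z$, and by \Eq{PhaseOne} its range on the path has length at least $\eta^4\mu^{-2}\to\infty$. Thus it takes a value in $\mu^{2/3}+2\pi\bZ$, and (ii) applies.

The path also contains a point with $\sigma>\frac32$. If not, every orbit on it crosses $\cR_1$ and stops at the line $\omega=\frac32s$. Let $M$ now be the minimum up to the stopping time. Limit curves cross this line transversally, well after the minimum is attained, so $M$ is again continuous on the path. It must take a value in $-\frac\pi2+2\pi\bZ$, contradicting (i).

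Consequently the path contains an arc $J$ on which $|\sigma-1|\le\delta+o(1)$, and which can be oriented to run from $\sigma=1-\delta+o(1)$ to $\sigma=1+\delta+o(1)$.

\emph{Step 2: crossing $\cR_2$.} A limit curve of orbits in $J$ leaves $\cR_1$ at the point $s=\omega=\sigma$, at time
\[
 \tau_r=\tfrac13\sigma^3+\kappa(\tfrac16-r),
\]
with $\Psi_1=\cO(\eta^4)$ and $\Xi=\frac14\sigma^4+\cO(\eta^4)$. It reaches $\cR_2$ after a further time $\sigma^3$, during which $\Psi_1$ increases by $\frac12\sigma^4$ and $\Xi$ by $\sigma^4$. It therefore arrives at $\tau=\frac43+\cO(\eta^3)$, and by \Eq{Limit} it stays within $\cO(\eta)$ of $(s,\omega)=(1,2)$ until $\tau=\frac43+\eta$. This proves the bounds on $|s_t|$ and $|\omega_t|$.

Let $M$ be the minimum of $\psi_2-\alpha_2$ for $0\le t\le N$. It is continuous in $z$. Since $\Psi_2=\Psi_1-\Xi$, on $J$ we have
\[
 \mu^2M=-\tfrac34\sigma^4+\cO(\eta^4).
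\]
Choose $M_0\in\mu^{2/3}+2\pi\bZ$ with $\mu^2M_0\to-\frac34(1-\delta/2)^4$. Because $\eta^4\ll\delta$, we have $M>M_0$ at the start of $J$ and $M<M_0$ at its end. Let $z'$ be the last point of $J$ at which $M=M_0$. By (ii), the orbit of $z'$ crosses $\cR_2$ without delay, so that
\[
 s_+(z')=1-\tfrac12\delta+\cO(\eta^4)<1-\tfrac14\delta .
\]

Let $z''$ be the first point after $z'$ at which one of the following occurs:
\begin{enumerate}
\item[(A)] $s_+=1+\delta/4$;
\item[(B)] $\Lambda_2>1$ and $M=M_0-\mu^{2/3}-\pi/2$;
\item[(C)] the arc $J$ ends.
\end{enumerate}
Between $z'$ and $z''$ the hypothesis of (iii) holds, so $s^2\dot s\ge\frac13$ on $\cR_2$. Hence
\[
 \sigma-o(1)\le s_+\le1+\delta/4 ,
\]
and the slow time spent on $\cR_2$ is $\cO(\delta)$. The displayed inequality excludes (C). Since $\delta\ll\eta$, the limit curve leaves $\cR_2$ before $\tau=\frac43+\eta$, so (i) excludes (B). Thus (A) holds at $z''$.

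On the arc from $z'$ to $z''$ we have $s=1+\cO(\delta)$ after the time $\tau_r$, and only a time $\cO(\delta)$ is spent on $\cR_2$. Therefore
\[
 \omega_+=1+(\tfrac43+\eta-\tau_r)+\cO(\delta),\qquad
 \Xi_+=\tfrac14+(\tfrac43+\eta-\tau_r)+\cO(\delta),
\]
which gives \Eq{Out}.

\emph{Step 3: negative times.} The substitution
\[
 (\tau,s,\omega,\Xi,\Theta)\to(-\tau,\,s,\,s-\omega,\,-\Xi,\,\Theta-\Xi)
\]
exchanges $\cR_j$ with $\cR_{1-j}$ and $\Psi_j$ with $\Psi_{1-j}$. It need not be a symmetry of the map, but it preserves \Eq{Limit} and, after relabeling $\Lambda_j$ and $\alpha_j$, the statements of \Lem{Crossing}. These are all that Steps 1 and 2 used. In \Eq{Cube} it exchanges $z_1$ with $z_2$ and reverses the sign of $r$, and it transforms \Eq{Out} into \Eq{In}.
\end{proof}

\section{CLOSING THE ORBIT}\label{sec:Closing}

To prove \Th{Main}, we look for $z\in Q$ and integers $n_1,n_2$ such that
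\begin{equation}\label{eq:Match}
 \omega_{T-N}=\omega_-+\frac{2\pi}h,\qquad s_{T-N}=s_-,\qquad
 \xi_{T-N}-\xi_{-N}=2\pi n_1,\qquad\theta_{T-N}-\theta_{-N}=2\pi n_2 .
\end{equation}
We use the Poincar\'e--Miranda theorem \cite{Mir40}: a continuous map $f:Q\to\bR^4$ has a zero if $z_if_i(z)\ge0$ whenever $|z_i|=1$, for each $i$. The first two components of $f$ will be built from closed sets that meet every path between opposite faces, following Pireddu and Zanolin \cite{PZ07}.

Let $P_I$ denote the nearest-point projection of $\bR$ onto a closed interval $I$. Set $T'=T-2N$, and note that $T'=T(1+\cO(h))$.

\subsection{Matching the Actions}

Let $S_1$ be the set of $z\in Q$ that satisfy \Eq{Out}, the bounds $|s_t|,|\omega_t|\le3$ for $0\le t\le N$, and
\begin{equation}\label{eq:SOne}
 \max_{N\le t\le T-N}\omega_t\le W,\qquad
 \omega_{T-N}-\frac{2\pi}h=P_{[-2,\,-1-3\eta/4]}(\omega_-).
\end{equation}
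This set is closed. We claim that it meets every path between the faces $z_1=\pm1$.

On the arc given by \Lem{Route}, the hypotheses of \Lem{Channel} hold. Thus $h\omega$ grows in the channel at the rate $g(s_+^{-2}+o(1))$. Recall that $gT=2\pi$. At the end of the arc where $s_+\le1-\delta/4$, the orbit passes $\omega=W$ before time $T-N$. At the other end it does not, and there $\omega_{T-N}-2\pi/h\to-\infty$. Move along the arc from this slow end until the maximum in \Eq{SOne} first equals $W$. By \Eq{Transit}, at that point
\[
 \omega_{T-N}-2\pi/h=-1-\eta/2+o(1).
\]
The right side of the equation in \Eq{SOne} is continuous and lies in $[-2,-1-3\eta/4]$. The claim follows from the intermediate value theorem.

Similarly, let $S_2$ be the closed set of $z\in Q$ that satisfy \Eq{In}, the bounds $|s_t|,|\omega_t|\le3$ for $-N\le t\le0$, and
\[
 s_-=P_{[1-\delta/4,\,1+\delta/4]}(s_{T-N}).
\]
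By \Lem{Route} and the intermediate value theorem, $S_2$ meets every path between the faces $z_2=\pm1$.

On $S_1\cap S_2$ neither projection has any effect. Indeed, \Eq{In} gives $\omega_-=-1-\eta+\cO(\eta^3)$. Also \Eq{Transit} and \Eq{SOne} give $\Gamma(\bar H)T'=2\pi+\cO(h)$, so that $\bar H=\frac12h^2(1+o(1))$ and $s_{T-N}=1+o(1)$. Thus the first two equations of \Eq{Match} hold on $S_1\cap S_2$.

\subsection{Matching the Angles}

Suppose that $z\in S_1\cap S_2$. Define $H_*=\frac12h^2(1+o(1))$, independently of $z$, by $\Gamma(H_*)T'=2\pi$. By \Eq{Transit},
\[
 \big(\Gamma(\bar H)-\Gamma(H_*)\big)T'=-h\big(\omega_+-\omega_-+o(1)\big).
\]
Between $H_*$ and $\bar H$, \Eq{Rates} gives $\nu'/\Gamma'=-\frac h{2g}(1+o(1))$. Hence, by the mean value theorem,
\[
 \big(\nu(\bar H)-\nu(H_*)\big)T'=\tfrac12\mu^{-2}\big(\omega_+-\omega_-+o(1)\big).
\]
Adding the changes of $\xi$ in the junction and in the channel, and using \Eq{Out} and \Eq{In}, we obtain
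\begin{equation}\label{eq:XiTotal}
\begin{aligned}
 \xi_{T-N}-\xi_{-N}&=\nu(H_*)T'+\mu^{-2}\big(\Xi_+-\Xi_-+\tfrac12(\omega_+-\omega_-)+o(1)\big)\\
 &=\nu(H_*)T'+\mu^{-2}\big(4+3\eta-\tfrac12\kappa+\cO(\delta)\big).
\end{aligned}
\end{equation}
Thus the total change in $\xi$ is controlled by $\kappa$, that is, by the depth of the detour.

In the channel, $v_2$ is within $o(h)$ of the linear interpolation between $h\omega_+$ and $2\pi+h\omega_-$. In the junction, $\theta$ changes by $\cO(hN)=o(hT')$. Therefore
\begin{equation}\label{eq:ThetaTotal}
\begin{aligned}
 \theta_{T-N}-\theta_{-N}&=T'\big(\pi+\tfrac h2(\omega_++\omega_-+o(1))\big)\\
 &=T'\big(\pi+\tfrac h2\big)+hT'\big(\kappa r+\cO(\delta)\big).
\end{aligned}
\end{equation}

Let $2\pi n_1$ and $2\pi n_2$ be the multiples of $2\pi$ closest to $\nu(H_*)T'+\mu^{-2}(4+3\eta-\frac12\eta^3)$ and $T'(\pi+\frac h2)$, respectively. Define continuous functions on all of $Q$ by
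\[
 f_3=\mu^2\big(2\pi n_1-\xi_{T-N}+\xi_{-N}\big),\qquad
 f_4=\frac{\theta_{T-N}-\theta_{-N}-2\pi n_2}{hT'} .
\]
Both $\mu^{-2}$ and $hT'$ tend to infinity, so on $S_1\cap S_2$, \Eq{XiTotal} and \Eq{ThetaTotal} become
\[
 f_3=\tfrac1{20}\eta^3z_3+\cO(\delta),\qquad f_4=\tfrac1{10}\kappa z_4+\cO(\delta).
\]
Since $\delta\ll\eta^3$, for $i=3,4$ we have $z_if_i>0$ at each point of $S_1\cap S_2$ with $|z_i|=1$.

For $i=1,2$, let $f_i=-\dist(z,S_i)$ on those components of $Q\setminus S_i$ that meet the face $z_i=-1$, and $f_i=\dist(z,S_i)$ elsewhere. The components are relatively open and path connected, so none meets both faces $z_i=\pm1$. Thus $f_i$ is continuous, vanishes exactly on $S_i$, and has the required signs.

For $i=3,4$, replace $f_i$ by $f_i+Lz_i(|f_1|+|f_2|)$. This does not change $f_i$ on $S_1\cap S_2$. By compactness, it gives the required signs on the whole of the faces $z_i=\pm1$ when $L$ is large. The Poincar\'e--Miranda theorem now provides a solution of \Eq{Match}.

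For this solution, $x^{(T-N)}=x^{(-N)}$ modulo $2\pi$ and $v^{(T-N)}=v^{(-N)}+2\pi(-1,1)$. The same relation holds for $y=v-\frac\eps2F(x)$, which proves the first part of \Eq{Mode}. For $|t|\le N$, both $v^{(t)}$ and $gt$ are $\cO(h)$. Together with \Eq{Transit}, this shows that
\[
 y^{(t)}=gt\,(-1,1)+\cO(h)
\]
for $-N\le t\le T-N$, and hence for all $t$. Since $h=\eps\sqrt{T/2\pi}$, the proof of \Th{Main} is complete.\qed

\section{DRIFT IN A DOMINANT RESONANCE}\label{sec:Dominant}

The detour of \Sec{Junction} is unnecessary when one resonance is stronger than all those that it crosses. In this case a discrete version of the classical confinement argument of \cite{Waz47} applies. It works in any dimension and for any rank, and requires neither small $\eps$ nor a Diophantine condition. We return to angles with period one.

\begin{teo}\label{thm:Dominant}
Let $F:\bT^d\to\bR^d$ be continuous, and let $\Omega$ be a $C^1$ diffeomorphism of $\bR^d$ with bounded derivative. For independent vectors $m^{(1)},\ldots,m^{(r)}\in\bZ^d$ and numbers $\alpha_j^-<\alpha_j^+$, let
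\[
 \Sigma=\{x\in\bR^d:\alpha_j^-\le m^{(j)}\cdot x\le\alpha_j^+,\ j=1,\ldots,r\}.
\]
Suppose that $\pm m^{(j)}\cdot D\Omega(y)F(x)>0$ for all $y$ whenever $x\in\Sigma$ and $m^{(j)}\cdot x=\alpha_j^\pm$. Suppose also that $w\cdot F\ge\gamma>0$ on $\Sigma$ for some vector $w$. Then for every $\eps>0$ and $x^{(0)}\in\Sigma$ there is a $y^{(0)}$ whose orbit under \Eq{Map} satisfies
\[
 x^{(t)}\in\Sigma,\qquad w\cdot(y^{(t)}-y^{(0)})\ge\gamma\eps t\qquad\text{for all }t\ge0 .
\]
\end{teo}

\begin{proof}
Let $M$ be the matrix with columns $m^{(j)}$. Complete the functions $m^{(j)}\cdot x$ to a linear coordinate system, and let $P:\bR^d\to\Sigma$ project each of these $r$ coordinates onto its interval. Consider the lifted map with the bounded force $F\circ P$, and take $y^{(0)}=\Omega^{-1}(Mp)$ for $p\in\bR^r$. For fixed $n\ge1$,
\[
 M^T(x^{(n)}-x^{(0)})=nM^TMp+\cO(1),
\]
uniformly in $p$. By Brouwer's theorem this vanishes for some $p=p_n$.

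Suppose that, for this orbit, the maximum of $m^{(j)}\cdot x^{(t)}$ over $0\le t\le n$ exceeds $\alpha_j^+$. It is then attained at an interior time. At that time
\[
 \Delta^2(m^{(j)}\cdot x^{(t)})=\eps\int_0^1m^{(j)}\cdot D\Omega\big((1-u)y^{(t)}+uy^{(t+1)}\big)F(Px^{(t)})\,du>0,
\]
which is impossible at a maximum. The same argument applies to minima. The segment therefore stays in $\Sigma$, and is a segment of an orbit of \Eq{Map}. Since $x^{(1)}\in\Sigma$, the sequence $p_n$ is bounded. Any of its limit points gives an orbit that stays in $\Sigma$ for all $t\ge0$, and on this orbit $w\cdot y$ increases by at least $\gamma\eps$ at each step.
\end{proof}

For example, add any continuous force $\hat F$ to \Eq{Force}, and set $\psi=2\pi(x_1+x_2+\vphi/2)$. The coupling term contributes $-2c\cos(\pi\vphi)\sin\psi$ to $2\pi(F_1+F_2)$, and $-2c\sin(\pi\vphi)\cos\psi$ to $2\pi(F_2-F_1)$. Let $\Sigma$ be the strip of half-width $\arcsin|\sin\pi\vphi|$ in $\psi$, centered at a zero where the first contribution is increasing. The first contribution has magnitude $|c\sin2\pi\vphi|$ on the boundary, and the second has at least this magnitude throughout. Thus \Th{Dominant} gives unbounded drift for every $\eps>0$ when
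\[
 |a|+|b|+2\pi\max\big(|\hat F_1|+|\hat F_2|\big)<|c\sin2\pi\vphi| .
\]
This condition allows $ab=0$, as well as forces with a full Fourier spectrum.

\section{CONCLUSIONS}\label{sec:Conclusions}

The drift found by Guillery and Meiss is not merely a transient. When $abc\sin(2\pi\vphi)\ne0$, the generalized Froeschl\'e map has unbounded orbits for every small $\eps$, and their speed has the largest possible order. This holds for any fixed small $\vphi\neq0$, although at $\vphi=0$ all orbits are confined for exponentially long times. In each period these orbits move from the edge of the $(1,1)$ channel into the $(0,1)$ channel, then into the $(1,0)$ channel, and back. Transfer between channels near a rank-two resonance is thus also established for this map.

Several questions remain. The constant in \Th{Main} comes from a compactness argument, so we cannot say whether the theorem reaches the values of $\eps$ used in the computations of \cite{GM17}. The topological method gives no information about the stability of the accelerator modes, and we do not know whether the unbounded orbits have positive measure. Finally, \Lem{Channel} uses the fact that \Eq{Force} has no first-order rank-two resonances between consecutive integer points of the line $y_1+y_2=0$. For a full-spectrum force with no dominant resonance, the effects of many more crossings would have to be controlled.

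\appendix
\section*{APPENDIX A. THE DISCRETE PENDULUM}

Consider a sequence that satisfies
\begin{equation}\label{eq:Discrete}
 \Delta^2q_t=\lambda\sin q_t+e_t,
\end{equation}
where $\lambda$ is constant and $\lambda,e_t=\cO(\eps)$. Define
\begin{equation}\label{eq:Energy}
 H_t=1-\cos(q_{t+1}-q_t)+\frac\lambda2(\cos q_t+\cos q_{t+1})-\frac{\lambda^2}8\cos(q_t+q_{t+1}).
\end{equation}
This expression is modeled on the invariants of Suris's integrable standard maps \cite{Sur89}. Write $q_{t\pm1}=q_t\pm\bar p_t+f/2$, where $f=\Delta^2q_t$. The formula for a difference of cosines gives
\[
 H_t-H_{t-1}=\sin\bar p_t\,\Big[2\sin\frac f2-\lambda\sin\Big(q_t+\frac f2\Big)+\frac{\lambda^2}4\sin\Big(2q_t+\frac f2\Big)\Big].
\]
Upon substituting \Eq{Discrete}, the terms in $\lambda$ and $\lambda^2$ that do not contain $e_t$ cancel, leaving
\begin{equation}\label{eq:EnergyChange}
 H_t-H_{t-1}=\sin\bar p_t\,\big[e_t(1+\cO(\eps))+\cO(\eps^3)\big].
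\end{equation}

We use this to show that a pendulum that starts just past the top of its potential is carried away by a positive torque. Recall from \Eq{Scales} that $g=o(\eps)$ and $\eps^2=o(g)$.

\begin{lem}\label{lem:Escape}
Suppose that \Eq{Discrete} holds for $0<t<n$, with $0\le\lambda=\cO(\eps)$, $c_0g\le e_t=\cO(g)$ and $q_{t+1}-q_t=\cO(h)$. If
\[
 0\le q_0\le q_1\le1\qquad\text{and}\qquad\lambda q_0^2=o(g),
\]
then $q_t\ge c_1g(t-1)^2$ for $1\le t\le n$, where $c_1>0$ depends only on $c_0$.
\end{lem}

\begin{proof}
Let $p_t=q_{t+1}-q_t$. As long as $q$ remains in $[0,\pi]$ we have $p_t\ge c_0gt$. This proves the claim up to and including the first time that $q_t\ge2$. From \Eq{Energy},
\[
 H_0-\lambda\ge\tfrac13p_0^2-\tfrac\lambda4\big(q_0^2+(q_0+p_0)^2\big)-o(g)\ge-o(g),\qquad
 H_t-\lambda\le\tfrac12p_t^2+o(g).
\]
If $p_0,\ldots,p_t\ge0$, then summing \Eq{EnergyChange} gives $H_t-H_0\ge\frac12c_0g(q_t-1)$. If also $q_t\ge2$, it follows that
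\[
 p_t^2\ge\tfrac14c_0\,g\,q_t .
\]
Since $p_{t+1}-p_t=\cO(\eps)=o(\sqrt g)$, we then have $p_{t+1}>0$, so this inequality persists by induction. Thus $\sqrt{q_t}$ increases by at least a fixed multiple of $\sqrt g$ at each later step.
\end{proof}

\end{document}
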